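\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cali}[1]{\mathscr{#1}}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\ddc}{dd^c}
\renewcommand\P{\mathbb{P}}

\title{\bf Optimal bounds for the loss of mass of non-pluripolar products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the loss of mass of the $m$-th non-pluripolar self-product of a closed positive $(1,1)$-current in a big and nef class. The bound is an explicit sum over all components of the Lelong upper level sets. In top degree, and in every degree for K\"ahler classes, this sum is, up to a constant, the smallest loss compatible with the given Lelong numbers. As a consequence, the exponent $2^m$ in an estimate of Vu can be replaced by $m$, which is optimal. We also treat big classes and mixed products.
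\end{abstract}

\noindent\textbf{\textit{Keywords:}} non-pluripolar product, Lelong number, loss of mass, restricted volume.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32U15, 32Q15.

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. For a closed positive $(p,p)$-current $S$, we write $\{S\}$ for its class and put $\|S\|=\|\{S\}\|:=\int_X S\wedge\omega^{n-p}$. The letters $V,W$ denote irreducible analytic subsets of $X$, and sums over $V$ only involve proper subsets. We write $p_V$ for the codimension of $V$, $\vol(V):=\int_V\omega^{n-p_V}$ for its volume, and $\nu(T,V)$ for the generic Lelong number of a current $T$ along $V$.

Let $T$ be a closed positive current in a big and nef $(1,1)$-class $\alpha$, and let $1\le m\le n$. The non-pluripolar product $\langle T^m\rangle$ of \cite{BEGZ} may have smaller mass than $\alpha^m$. Vu \cite{Vu-loss} proved that
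\begin{align}\label{eq-Vu}
\big\|\alpha^m-\{\langle T^m\rangle\}\big\|\ge C\Big(\sum_{V}\nu(T,V)^{p_V}\vol(V)\Big)^{2^m},
\end{align}
where $p_V\le m$ and $V$ is \emph{maximal} among the sets along which $T$ has a positive Lelong number. He showed that the exponent $2^m$ can be dropped if $\alpha$ is K\"ahler, and he left open what the optimal lower bound is.

Su and Vu \cite{SuVu} later obtained a linear estimate with constant one in nef classes, for the maximal sets of codimension exactly $m$. Their result also holds on subvarieties, and it extends \cite[Corollary 7.6]{Dem92}; see also \cite{DoVu}. For $m=n$ and big classes, the loss caused by a single point or a single divisorial valuation was estimated by Vu \cite{Vu-full}, Su \cite{Su} and, with explicit constants, Xia \cite{Xia}. We know of no improvement of (\ref{eq-Vu}) for sets of codimension less than $m$ in non-K\"ahler classes.

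To state our bound, define the \emph{jump} of $T$ along $V$ by
$$a(T,V):=\nu(T,V)-\sup_{W\supsetneq V}\nu(T,W)\ge 0.$$
By Siu's theorem, the jump is positive exactly when $V$ is an irreducible component of $\{x:\nu(T,x)\ge c\}$ for some $c>0$. This happens for at most countably many $V$. For the maximal sets in (\ref{eq-Vu}) we have $a(T,V)=\nu(T,V)$. Put
$$L_m(T):=\sum_{p_V\le m}a(T,V)^{p_V}\int_V\big(\alpha+\nu(T,V)\,\omega\big)^{m-p_V}\wedge\omega^{n-m}.$$
Here is our main result.

\begin{theorem}\label{th-main}
Let $\cali N_0$ be a compact set of big and nef classes on $X$. There is a constant $C>0$ such that the following holds for every $\alpha\in\cali N_0$, every closed positive current $T\in\alpha$ and every $1\le m\le n$.

$(i)$ We have $\big\|\alpha^m-\{\langle T^m\rangle\}\big\|\ge C\,L_m(T)$.

$(ii)$ Assume that $m=n$, or that $\cali N_0$ consists of K\"ahler classes. Then there is a closed positive current $T'\in\alpha$ such that $\nu(T',V)=\nu(T,V)$ whenever $p_V\le m$, and
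$$\big\|\alpha^m-\{\langle T'^m\rangle\}\big\|\le C^{-1}L_m(T).$$
\end{theorem}

No maximality is required in $(i)$. The integral in $L_m(T)$ records how degenerate $\alpha$ is along $V$. It is comparable to $\vol(V)$ when $\alpha$ is K\"ahler, and it equals $\nu(T,V)^{m-p_V}\vol(V)$ when $\alpha$ is trivial on $V$. In the cases covered by $(ii)$, no lower bound in terms of these Lelong numbers can beat $L_m(T)$ by more than a constant factor. We do not know whether $(ii)$ holds for non-K\"ahler classes when $m<n$. The exponents in the next statement, however, are optimal in all cases.

\begin{corollary}\label{cor-main}
In the setting of Theorem \ref{th-main}, there is $C>0$ depending only on $X,\omega,\cali N_0$ such that for $1\le p\le m$,
\begin{align}
\big\|\alpha^m-\{\langle T^m\rangle\}\big\|&\ge C\sum_{p_V\le m}a(T,V)^m\vol(V),\label{eq-lin}\\
\big\|\alpha^m-\{\langle T^m\rangle\}\big\|&\ge C\Big(\sum_{p_V=p}a(T,V)^p\vol(V)\Big)^{m-p+1}.\label{eq-pow}
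\end{align}
In particular, (\ref{eq-Vu}) holds with $m$ in place of $2^m$. Whatever $p\le m\le n$ are, neither this exponent $m$, nor the exponent $m$ in (\ref{eq-lin}), nor the exponent $m-p+1$ in (\ref{eq-pow}) can be lowered.
\end{corollary}

Nefness can be removed if we return to maximal sets. Let $\alpha$ be big and let $T_{\min}\in\alpha$ have minimal singularities. Put $\langle\alpha^m\rangle:=\{\langle T_{\min}^m\rangle\}$ and $\nu(\alpha,V):=\nu(T_{\min},V)$. For an integer $q\ge1$, let $Z_q$ be the analytic set where the multiplier ideals of $qT$ and $qT_{\min}$ differ. Let $\cali V$ be the set of maximal elements, for inclusion, among the irreducible components of all the $Z_q$. If $\alpha$ is also nef, then $T_{\min}$ has zero Lelong numbers \cite{Bou04}, and by Skoda's theorem $\cali V$ consists of the maximal sets considered above.

\begin{theorem}\label{th-big}
Let $\cali B_0$ be a compact set of big classes. There is $C>0$ such that for every $\alpha\in\cali B_0$, every closed positive current $T\in\alpha$ and $1\le p\le m\le n$,
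$$\big\|\langle\alpha^m\rangle-\{\langle T^m\rangle\}\big\|\ge C\sum_{V\in\cali V,\ p_V\le m}d_V^m\vol(V)+C\Big(\sum_{V\in\cali V,\ p_V=p}d_V^p\vol(V)\Big)^{m-p+1},$$
where $d_V:=\nu(T,V)-\nu(\alpha,V)$.
\end{theorem}

For a single set $V$, we need no maximality in big classes either, and the product may be mixed. The following extends to all degrees the estimates of \cite{Vu-full,Su,Xia} for a point.

\begin{theorem}\label{th-mixed}
For $1\le j\le m$, let $T_j,T'_j,R_j$ be closed positive currents in a class $\alpha_j$. Assume that $T_j'$ and $R_j$ are more singular than $T_j$, and that $R_j\ge\epsilon\omega$ with $\epsilon>0$. Let $K$ bound the Lelong numbers of all closed positive currents in $\alpha_1,\dots,\alpha_m$. Then, for every $V$ with $p_V\le m$,
$$\big\|\{\langle T_1\wedge\dots\wedge T_m\rangle\}-\{\langle T'_1\wedge\dots\wedge T'_m\rangle\}\big\|\ge c\,(\epsilon/K)^m\prod_{j=1}^m\big(\nu(T_j',V)-\nu(T_j,V)\big),$$
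where $c>0$ depends only on $(X,\omega)$.
\end{theorem}

To prove Theorem \ref{th-main} $(i)$, we join the potential of $T$ to a potential with minimal singularities by a monotone chain, and we charge each $V$ to a suitable portion of this chain. Several ingredients come from earlier work. Mixing with a K\"ahler current, with a weight proportional to a Lelong number, is a device of \cite{Vu-full,Su}. The use of attenuated singularities to reach non-maximal sets goes back to Demailly's self-intersection inequality \cite{Dem92}; see also \cite{DoVu,SuVu}. Expanding a loss of mass as a sum over prime divisors above $X$ is the point of view of \cite{Xia}. Part $(ii)$ is a transcendental form of the classical count of jets, and it relies on a theorem of Witt Nystr\"om \cite{WN-restricted}.

Section \ref{sec-chain} treats chains of potentials. Section \ref{sec-AF} contains a sharp form of the reversed Alexandrov--Fenchel estimates of \cite{Vu-loss} and the proof of Theorem \ref{th-mixed}. The remaining lower bounds are proved in Section \ref{sec-proof}, and optimality in Section \ref{sec-opt}.

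\section{Lelong numbers along chains of potentials}\label{sec-chain}

We begin with the facts that we use. We normalize $\ddc$ so that $\ddc\log|z|$ is the Dirac mass at $0\in\mathbb C$. For a smooth closed real $(1,1)$-form $\theta$ and a $\theta$-psh function $u$, put $\theta_u:=\theta+\ddc u$. We write $u\preceq v$ if $u\le v+O(1)$.

Non-pluripolar products are multilinear, local in the plurifine topology, and put no mass on pluripolar sets. If $\alpha$ is big and nef, then $\langle\alpha^m\rangle=\alpha^m$ \cite{BEGZ}. These products are also \emph{monotone}: replacing the factors by less singular currents in the same classes adds a pseudoeffective class to the class of the product \cite{WN-mono,DDL-mono,Vu-relative}. For $\theta$-psh functions $u\preceq v$, put
$$\Delta_p(v,u):=\{\langle\theta_v^p\rangle\}-\{\langle\theta_u^p\rangle\},\qquad \delta_p(v,u):=\|\Delta_p(v,u)\|.$$
Both quantities are additive along chains.

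A quasi-psh function has \emph{analytic singularities of type} $(c,\cali I)$ if it is locally of the form $c\log\sum|f_j|+O(1)$, where $c>0$ is rational and the $f_j$ generate the coherent ideal sheaf $\cali I$. Such functions are stable under sums, maxima and multiplication by positive rational numbers. Their polar set is the analytic set where their Lelong number is positive. Let $\cali I(u)$ be the sheaf of holomorphic germs $f$ such that $|f|^2e^{-2u}$ is locally integrable.

\begin{theorem}[Demailly \cite{Dem92,Dem12}]\label{th-Dem}
Let $u$ be $\theta$-psh.

$(i)$ There are positive numbers $\eta_q\to0$ and $(\theta+\eta_q\omega)$-psh functions $u^{(q)}\succeq u$ with analytic singularities of type $(1/q,\cali I(qu))$, such that $\nu(u,\cdot)-n/q\le\nu(u^{(q)},\cdot)\le\nu(u,\cdot)$.

$(ii)$ There is $A>0$, depending only on $(X,\omega)$, such that for all $c,\eta>0$ there is a $(\theta+Ac\,\omega)$-psh function $u_c\le0$ with analytic singularities and
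$$(\nu(u,\cdot)-c)_+-\eta\le\nu(u_c,\cdot)\le(\nu(u,\cdot)-c)_+.$$
\end{theorem}

Part $(ii)$ is \cite[Main Theorem 1.1]{Dem92} followed by an application of $(i)$.

We say that $v\preceq v'$ \emph{agree around} $V$ if $v'\le v+O(1)$ locally outside an analytic set, no irreducible component of which contains $V$ strictly.

\begin{proposition}\label{pro-chain}
Let $v_0\preceq\dots\preceq v_N$ be $\theta$-psh functions with analytic singularities, and let $\Omega$ be a product of $n-p$ K\"ahler forms. Let $\cali F$ be a finite family of irreducible analytic sets of codimension $p$. For each $V\in\cali F$, let $i_V\le j_V$ be indices such that $v_{i_V}$ and $v_{j_V}$ agree around $V$. Then
$$\int_X\Delta_p(v_N,v_0)\wedge\Omega\ge\sum_{V\in\cali F}\big(\nu(v_{i_V},V)-\nu(v_{j_V},V)\big)^p\int_V\Omega.$$
\end{proposition}

\begin{proof}
We discard the sets $V$ whose term vanishes. For the others, choose a rational number $t_V$ with $0<t_V<\nu(v_{i_V},V)-\nu(v_{j_V},V)$. Let $g_V\le0$ be a quasi-psh function with singularities of type $(1,\cali I_V)$, where $\cali I_V$ is the ideal of $V$. Put
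$$z_V:=\max\{v_{i_V},\,v_{j_V}+t_Vg_V\},\qquad\text{so that}\qquad v_{i_V}\preceq z_V\preceq v_{j_V}.$$

\medskip\noindent\textbf{Step 1: splitting the loss.}
Let $\pi:Y\to X$ be a composition of blowups with smooth centers which principalizes the ideals of all the functions $v_l,g_V,z_V$. If $v$ is one of them, then $\pi^*\theta_v$ is the sum of an effective $\mathbb Q$-divisor $D_v$ and a current with bounded potentials. We identify divisors with their classes and put $P_v:=\pi^*\{\theta\}-D_v$. This class is nef if $v$ is $\theta$-psh. In general, it becomes nef after adding a multiple of $\pi^*\{\omega\}$.

For a class $\Gamma$ of bidegree $(p,p)$ on $Y$, write $(\Gamma):=\int_Y\Gamma\wedge\pi^*\Omega$. Then $\int_X\langle\theta_{v_l}^p\rangle\wedge\Omega=(P_{v_l}^p)$. For a divisor $D$, let $D^V$ be the part of $D$ made of the components $F$ with $\pi(F)=V$. Put $h(x,y):=\sum_{r=0}^{p-1}x^ry^{p-1-r}$. For $v\preceq v'$, the divisor $D_v-D_{v'}$ is effective and $P_{v'}^p-P_v^p=(D_v-D_{v'})\cdot h(P_v,P_{v'})$. Define
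$$e_V(v',v):=\big((D_v-D_{v'})^V\cdot h(P_v,P_{v'})\big).$$
Since the $P_{v_l}$ are nef, every prime divisor contributes non-negatively to $(P_{v_l}^p-P_{v_{l-1}}^p)$. Hence
\begin{align}\label{eq-split}
\int_X\Delta_p(v_N,v_0)\wedge\Omega\ge\sum_{V\in\cali F}\ \sum_{i_V<l\le j_V}e_V(v_l,v_{l-1}).
\end{align}

\medskip\noindent\textbf{Step 2: positivity and additivity.}
Fix $V$ and drop it from the notation $i_V,j_V,t_V,z_V$. Let $F$ be a prime divisor with $\pi(F)=V$. As $\dim V=n-p$, a number $(F\cdot\beta_1\cdots\beta_{p-1})$ vanishes in each of the following two cases.
\begin{itemize}
\item[(a)] Some $\beta_r$ is pulled back from $X$.
\item[(b)] Some $\beta_r$ is a prime divisor $F'$ with $V\not\subset\pi(F')$. Indeed, $F\cap F'$ is then mapped into a set of dimension less than $n-p$.
\end{itemize}
By (a), all the classes $P_v$ may be treated as nef in such numbers. In particular, $e_V\ge0$.

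Let $v_i\preceq v\preceq v_j$. Since $v_i$ and $v_j$ agree around $V$, the image of each component of $D_v-D_{v_j}$ either equals $V$ or does not contain $V$. By (b), we may therefore replace $P_v$ by $Q_v:=P_{v_j}-(D_v-D_{v_j})^V$ when computing $e_V$. This gives
$$e_V(v',v)=(Q_{v'}^p-Q_v^p)\qquad\text{for }v_i\preceq v\preceq v'\preceq v_j.$$
Thus the inner sum in (\ref{eq-split}) equals $e_V(v_j,v_i)=e_V(v_j,z)+e_V(z,v_i)\ge e_V(v_j,z)$.

\medskip\noindent\textbf{Step 3: the local bound.}
Put $E:=D_{g_V}$. The map $\pi$ factors through the blowup of $V$. Let $E_0\subset Y$ be the strict transform of the component of its exceptional divisor which dominates $V$. The coefficient of $E_0$ in $D_v$ is $\nu(v,V)$. The general fiber of $E_0\to V$ is a modification of $\P^{p-1}$, on which $-E$ is the pull-back of the hyperplane class. Hence $(E_0\cdot(-E)^{p-1})=\int_V\Omega$.

For a common exponent $c$, the ideal of $z$ is the sum of the ideals of $v_i$ and $v_j+tg_V$. All three are principal on $Y$. So the effective divisors $D_{v_i}-D_z$ and $D_{v_j}+tE-D_z$ have disjoint supports. By the choice of $t$, the first one contains $E_0$. It follows that $E_0$ has coefficient $t$ in $D_z-D_{v_j}$, and that $P_z=P_{v_j}-tE$ in restriction to $E_0$. Keeping only $E_0$ and the monomial $P_z^{p-1}$, we get
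$$e_V(v_j,z)\ge t\,\big(E_0\cdot(P_{v_j}-tE)^{p-1}\big)\ge t^p\,\big(E_0\cdot(-E)^{p-1}\big)=t^p\int_V\Omega.$$
In the second inequality we used (a) to treat $-E$ as nef. Inserting this in (\ref{eq-split}) and letting each $t_V$ tend to its upper bound finishes the proof.
\end{proof}

\section{A sharp reversed Alexandrov--Fenchel inequality}\label{sec-AF}

The following lemma compares losses of mass in different degrees. Its point is that strict positivity is required of $\psi$ alone. The proof is a variation on the usual proof of the comparison principle.

\begin{lemma}\label{le-key}
Let $u,\psi$ be $\theta$-psh and put $w:=\max\{u,\psi\}$. Assume that $\theta_\psi\ge\gamma$ for some K\"ahler form $\gamma$. Then, for $1\le p\le m\le n$,
$$\delta_m(w,u)\ge\int_X\Delta_p(w,u)\wedge\gamma^{m-p}\wedge\omega^{n-m}.$$
\end{lemma}

\begin{proof}
Put $\Omega:=\gamma^{m-p}\wedge\omega^{n-m}$ and $y_k:=\max\{u,\psi-k\}$. Each $y_k$ has the same singularity type as $w$. So the measure
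$$\mu_k:=\langle\theta_{y_{k+1}}^p\wedge\theta_{y_k}^{m-p}\rangle\wedge\omega^{n-m}$$
has total mass $\|\langle\theta_w^m\rangle\|$. By plurifine locality, $\mu_k=\langle\theta_u^m\rangle\wedge\omega^{n-m}$ on $\{u>\psi-k\}$, while $\mu_k\ge\langle\theta_{y_{k+1}}^p\rangle\wedge\Omega$ on $\{u<\psi-k\}$. Up to a pluripolar set, the latter set contains $\{u\le\psi-k-1\}$, and
$$\int_{\{u\le\psi-k-1\}}\langle\theta_{y_{k+1}}^p\rangle\wedge\Omega=\int_X\langle\theta_w^p\rangle\wedge\Omega-\int_{\{u>\psi-k-1\}}\langle\theta_u^p\rangle\wedge\Omega\ge\int_X\Delta_p(w,u)\wedge\Omega.$$
Therefore
$$\|\langle\theta_w^m\rangle\|\ge\int_{\{u>\psi-k\}}\langle\theta_u^m\rangle\wedge\omega^{n-m}+\int_X\Delta_p(w,u)\wedge\Omega.$$
We conclude by letting $k\to\infty$.
\end{proof}

An estimate of the following kind, with the exponent $2^{p-m}$, is the main step of \cite[Section 3]{Vu-loss}. Our exponent is optimal by Example \ref{ex}.

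\begin{theorem}\label{th-AF}
Let $u,\rho,\varphi$ be $\theta$-psh functions with $u\preceq\varphi$, $\rho\preceq\varphi$ and $\theta_\rho\ge\epsilon\omega$, where $\epsilon>0$. Then, for $1\le p\le m\le n$,
$$\delta_p(\varphi,u)\le\big(p\,\|\langle\theta_\varphi^p\rangle\|+\epsilon^{p-m}\big)\,\delta_m(\varphi,u)^{1/(m-p+1)}.$$
\end{theorem}

\begin{proof}
Put $M:=\|\langle\theta_\varphi^p\rangle\|$. For $0<t\le1$, let $\psi:=(1-t)\varphi+t\rho$ and $w:=\max\{u,\psi\}$. Monotonicity and multilinearity give $\|\langle\theta_w^p\rangle\|\ge(1-t)^pM$, so $\delta_p(\varphi,w)\le ptM$. Lemma \ref{le-key} with $\gamma=t\epsilon\omega$ gives $(t\epsilon)^{m-p}\delta_p(w,u)\le\delta_m(\varphi,u)$. Hence
$$\delta_p(\varphi,u)\le ptM+(t\epsilon)^{p-m}\delta_m(\varphi,u).$$
If $\delta_m(\varphi,u)\le1$, let $t$ tend to $\delta_m(\varphi,u)^{1/(m-p+1)}$. Otherwise, use $\delta_p(\varphi,u)\le M$.
\end{proof}

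A similar truncation gives the mixed estimate.

\begin{proof}[Proof of Theorem \ref{th-mixed}]
Fix smooth forms $\theta_j\in\alpha_j$, and let $\varphi_j,u_j,\rho_j\le0$ be potentials of $T_j,T'_j,R_j$. We may assume that $d_j:=\nu(T_j',V)-\nu(T_j,V)>0$ for every $j$. The current $\Theta:=\langle T_1'\wedge\dots\wedge T_m'\rangle$ has no mass on $V$, and $\dim V\ge n-m$. By Siu's theorem, a very general point $x\in V$ therefore satisfies $\nu(\Theta,x)=0$ and $\nu(u_j,x)-\nu(\varphi_j,x)=d_j$.

There is an $\omega$-psh function $g\le0$, smooth outside $x$ and equal to $c_0\log|z|$ in local coordinates centered at $x$, where $c_0>0$ depends only on $(X,\omega)$. Put $t_j:=d_j/(2K)\le1/2$, $g_k:=\max\{g,-k\}$ and
$$\psi_{j,k}:=(1-t_j)\varphi_j+t_j(\rho_j+\epsilon g_k)-\sqrt k.$$
Then $\psi_{j,k}\preceq\varphi_j$ and $\theta_j+\ddc\psi_{j,k}\ge t_j\epsilon\,\omega_{g_k}$. By monotonicity, the measure
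$$\mu_k:=\Big\langle\bigwedge_{j=1}^m\big(\theta_j+\ddc\max\{u_j,\psi_{j,k}\}\big)\wedge\omega_{g_k}^{n-m}\Big\rangle$$
has mass at most $\|\langle T_1\wedge\dots\wedge T_m\rangle\|$. We bound it from below on two disjoint sets.

On $\{g>-k\}\cap\bigcap_j\{u_j>-\sqrt k\}$, we have $\mu_k=\Theta\wedge\omega_g^{n-m}$. The mass of this set tends to
$$\int_{X\setminus\{x\}}\Theta\wedge\omega_g^{n-m}=\|\Theta\|-c_0^{n-m}\nu(\Theta,x)=\|\Theta\|.$$

On $U_k:=\bigcap_j\{u_j<\psi_{j,k}\}$, we have $\mu_k\ge\big(\prod_jt_j\epsilon\big)\,\omega_{g_k}^n\ge c_0^n\big(\prod_jt_j\epsilon\big)\,\sigma_k$ for large $k$. Here $\sigma_k$ is the invariant probability measure on the sphere $|z|=r_k:=e^{-k/c_0}$. For every quasi-psh function $v$, the quotient $v(r\,\cdot)/\log r$ tends to $\nu(v,x)$ in $L^1$ of the unit sphere as $r\to0$. Indeed, $v\le\nu(v,x)\log|z|+O(1)$, and the means of the quotient tend to $\nu(v,x)$. Since $\rho_j+\epsilon g$ is $\theta_j$-psh, we have
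$$(1-t_j)\nu(\varphi_j,x)+t_j\nu(\rho_j+\epsilon g,x)\le\nu(\varphi_j,x)+t_jK<\nu(u_j,x).$$
Hence $\sigma_k(U_k)\to1$. Letting $k\to\infty$ gives the assertion with $c=c_0^n2^{-n}$.
\end{proof}

\section{Proof of the lower bounds}\label{sec-proof}

Given a compact set of big classes, fix $\epsilon>0$ such that $\alpha-2\epsilon\{\omega\}$ is big for every $\alpha$ in this set. By Theorem \ref{th-Dem} $(i)$, each such $\alpha$ contains a current with analytic singularities which dominates $\epsilon\omega$. Fix also $K>0$ bounding the Lelong numbers of all closed positive currents in the classes $\alpha+\eta\{\omega\}$, $0\le\eta\le1$.

Both proofs below are reduced to the following situation. The functions $u,\varphi,\rho$ are $\theta$-psh with analytic singularities, their Lelong numbers are at most $K$, and
$$u\preceq\varphi,\qquad\rho\le\varphi,\qquad\theta_\rho\ge\epsilon\omega.$$
For $k\ge1$, put
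$$s_k:=2^{-k},\qquad\psi_k:=(1-s_k)\varphi+s_k\rho,\qquad w_k:=\max\{u,\psi_k\},\qquad w_0:=u.$$
The $\psi_k$ increase with $k$, so $w_k=\max\{w_{k-1},\psi_k\}\preceq\varphi$. Let $\gamma_k$ be K\"ahler forms with $\gamma_k\le\theta_{\psi_k}$. Applying Lemma \ref{le-key} to each step of the chain $(w_k)$, we obtain, for $p\le m$,
\begin{align}\label{eq-blocks}
\delta_m(\varphi,u)\ge\sum_{k\ge1}\int_X\Delta_p(w_k,w_{k-1})\wedge\gamma_k^{m-p}\wedge\omega^{n-m}.
\end{align}
The next lemma tells us which step pays for a given set $V$.

\begin{lemma}\label{le-scale}
Assume that $d:=\nu(u,V)-\nu(\varphi,V)>0$. Then there is $k=k(V)\ge1$ such that
$$s_k\ge\frac d{3K}\qquad\text{and}\qquad\nu(w_{k-1},V)\ge\nu(\psi_k,V)+\frac d3.$$
\end{lemma}

\begin{proof}
Put $r:=\nu(\rho,V)-\nu(\varphi,V)\in[0,K]$, so that $\nu(\psi_k,V)=\nu(\varphi,V)+s_kr$. Let $k\ge1$ be the smallest integer with $s_kr\le2d/3$. Then $\nu(u,V)\ge\nu(\psi_k,V)+d/3$. If $k=1$, this suffices, because $d\le K$. If $k>1$, then $s_kr>d/3$. This gives the first inequality, and also $\nu(\psi_{k-1},V)\ge\nu(\psi_k,V)+d/3$. As $\nu(w_{k-1},V)$ is the minimum of $\nu(u,V)$ and $\nu(\psi_{k-1},V)$, the second inequality follows.
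\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main} $(i)$]
At the cost of a factor $m$, it suffices to bound the part of $L_m(T)$ coming from a finite family $\cali F$ of sets with the same codimension $p\le m$ and positive jumps.

\medskip\noindent\textbf{Step 1: reduction.}
Write $T=\theta_u$, and let $T_q:=\theta+\eta_q\omega+\ddc u^{(q)}$ be given by Theorem \ref{th-Dem} $(i)$. Its class is K\"ahler and tends to $\alpha$. Its Lelong numbers converge uniformly to those of $T$, hence so do its jumps. Moreover,
$$\|\langle T_q^m\rangle\|\ge\|\langle(T+\eta_q\omega)^m\rangle\|\ge\|\langle T^m\rangle\|.$$
So it is enough to prove the estimate for $T_q$, with a constant depending only on $\epsilon,K,A,m$. We may thus assume that $\theta$ is a K\"ahler form and that $u$ has analytic singularities. We are then in the above situation with $\varphi=0$ and $\psi_k=s_k\rho$. We take $\gamma_k:=\theta/2+s_k\epsilon\omega$.

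\medskip\noindent\textbf{Step 2: refining one step of the chain.}
Write $\nu_V:=\nu(T,V)$ and $a_V:=a(T,V)$. Fix $k$ such that $\cali F_k:=\{V\in\cali F:k(V)=k\}$ is non-empty, and put $s:=s_k$. Let $c_1<\dots<c_N$ be the list of the numbers
$$\nu_V-\tfrac34a_V\quad\text{and}\quad\nu_V\qquad(V\in\cali F_k).$$
By Lemma \ref{le-scale}, they lie in $(0,3Ks]$. Let $u_{c_l}\le0$ be given by Theorem \ref{th-Dem} $(ii)$ with $\eta:=\min_{V\in\cali F_k}a_V/4$.

Choose a rational number $\lambda\in(0,1/2]$, depending only on $\epsilon,K,A$, with $3AK\lambda\le\epsilon$. The K\"ahler current $\theta_\rho$ then absorbs the negative part created by the attenuation:
$$\theta+\ddc(s\rho+\lambda u_{c_l})=s\theta_\rho+\lambda\theta_{u_{c_l}}+(1-s-\lambda)\theta\ge(s\epsilon-\lambda Ac_l)\,\omega\ge0.$$
Therefore the functions
$$v_0:=w_{k-1},\qquad v_l:=\max\{v_{l-1},\,s\rho+\lambda u_{c_l}\}\quad(1\le l\le N)$$
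are $\theta$-psh with analytic singularities, and $w_{k-1}=v_0\le\dots\le v_N\le w_k$.

Let $V\in\cali F_k$, and define $i<j$ by $c_i=\nu_V-\frac34a_V$ and $c_j=\nu_V$. For $l\le i$, we have $\nu(u_{c_l},V)\ge a_V/2$. Together with Lemma \ref{le-scale}, this gives
$$\nu(v_i,V)\ge s\nu(\rho,V)+\min\{\nu_V/3,\lambda a_V/2\}=s\nu(\rho,V)+\lambda a_V/2.$$
On the other hand, $\nu(u_{c_j},V)=0$, so $\nu(v_j,V)\le s\nu(\rho,V)$.

Next, $v_i\ge s\rho+\lambda u_{c_i}$ implies
$$v_j\le\max\{v_i,s\rho\}\le v_i-\lambda u_{c_i}$$
outside the polar set of $u_{c_i}$. This polar set is analytic and contained in $\{\nu(T,\cdot)>c_i\}$. None of its components contains $V$ strictly, because every $W\supsetneq V$ satisfies $\nu(T,W)\le\nu_V-a_V<c_i$. Hence $v_i$ and $v_j$ agree around $V$.

\medskip\noindent\textbf{Step 3: summation.}
By monotonicity and Proposition \ref{pro-chain},
$$\int_X\Delta_p(w_k,w_{k-1})\wedge\gamma_k^{m-p}\wedge\omega^{n-m}\ge\sum_{V\in\cali F_k}\Big(\frac{\lambda a_V}2\Big)^p\int_V\gamma_k^{m-p}\wedge\omega^{n-m}.$$
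For $V\in\cali F_k$, Lemma \ref{le-scale} gives $\gamma_k\ge\kappa(\theta+\nu_V\omega)$, where $\kappa:=\min\{1/2,\epsilon/(3K)\}$. Summing over $k$ and using (\ref{eq-blocks}), we obtain
$$\delta_m(0,u)\ge(\lambda/2)^p\kappa^{m-p}\sum_{V\in\cali F}a_V^p\int_V(\alpha+\nu_V\omega)^{m-p}\wedge\omega^{n-m}.$$
This is the required estimate.
\end{proof}

\begin{proof}[Proof of the inequalities in Corollary \ref{cor-main}]
Since $\alpha$ is nef and $\nu(T,V)\ge a(T,V)$, Theorem \ref{th-main} $(i)$ implies (\ref{eq-lin}). Let $\delta_l:=\|\alpha^l-\{\langle T^l\rangle\}\|$. Apply Theorem \ref{th-main} $(i)$ in degree $p$, and then Theorem \ref{th-AF} with $\varphi$ of minimal singularities. We get
$$\sum_{p_V=p}a(T,V)^p\vol(V)\le L_p(T)\le C_1\delta_p\le C_2\,\delta_m^{1/(m-p+1)},$$
which is (\ref{eq-pow}). As $\delta_m$ is bounded on $\cali N_0$, the last term is at most $C_3\delta_m^{1/m}$. Summing over $p$ gives (\ref{eq-Vu}) with the exponent $m$.
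\end{proof}

\begin{proof}[Proof of Theorem \ref{th-big}]
Write $T_{\min}=\theta_\varphi$ and $T=\theta_u$ with $u\le\varphi$. Let $\rho$ be $\theta$-psh with analytic singularities and $\theta_\rho\ge\epsilon\omega$. The functions $u^{(q)}\preceq\varphi^{(q)}$ of Theorem \ref{th-Dem} $(i)$ are $(\theta+\eta_q\omega)$-psh for a common sequence $\eta_q\to0$. We have $\rho\preceq\varphi^{(q)}$. Locally outside $Z_q$, we have $\varphi^{(q)}\le u^{(q)}+O(1)$. So $u^{(q)}$ and $\varphi^{(q)}$ agree around every $V\in\cali V$.

If $S$ is a closed positive current in $\alpha+\eta_q\{\omega\}$, then $S+(\eta_q/\epsilon)(\theta_\rho-\epsilon\omega)$ belongs to $(1+\eta_q/\epsilon)\alpha$. Hence $\|\langle S^m\rangle\|\le(1+\eta_q/\epsilon)^m\|\langle\alpha^m\rangle\|$. Using also $u\preceq u^{(q)}$, we find
$$\limsup_{q\to\infty}\delta_m(\varphi^{(q)},u^{(q)})\le\delta_m(\varphi,u),$$
where the left-hand side is computed with respect to $\theta+\eta_q\omega$.

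Let $\cali F\subset\cali V$ be a finite family of sets of codimension $p\le m$ with $d_V>0$. Since Lelong numbers converge, we may now replace $\theta,u,\varphi$ by $\theta+\eta_q\omega,u^{(q)},\varphi^{(q)}$, and normalize $\rho\le\varphi$. The functions $w_{k-1}$ and $w_k$ lie between $u$ and $\varphi$, so they agree around every $V\in\cali F$. For $k=k(V)$, Lemma \ref{le-scale} gives $\nu(w_{k-1},V)-\nu(w_k,V)\ge d_V/3$. We apply (\ref{eq-blocks}) with $\gamma_k=s_k\epsilon\omega$, and Proposition \ref{pro-chain} to each pair $w_{k-1}\le w_k$. This yields
$$\delta_m(\varphi,u)\ge\sum_{V\in\cali F}\Big(\frac{d_V}3\Big)^p\Big(\frac{\epsilon d_V}{3K}\Big)^{m-p}\vol(V).$$
The first term in the statement is thus under control. The second one is handled by this estimate in degree $p$ and Theorem \ref{th-AF}, as in the previous proof.
\end{proof}

\section{Optimality}\label{sec-opt}

We now construct currents with prescribed Lelong numbers and small loss of mass. Recall that the volume of a big class $\beta$ is $\vol(\beta)=\int\langle\beta^n\rangle$. Extended by zero outside the big cone, it is a continuous function \cite{Bou02,BEGZ}. We need two further results.

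\begin{theorem}[{\cite[Theorem C]{WN-restricted}}]\label{th-WN}
Let $\beta$ be a big class on an $n$-dimensional compact K\"ahler manifold $Y$, and let $E\subset Y$ be a smooth irreducible hypersurface. Consider the K\"ahler currents $R\in\beta$ with analytic singularities which are smooth near a general point of $E$. If such currents exist, then
$$\frac{d}{dt}\Big|_{t=0}\vol(\beta+t\{E\})=n\sup_R\int_E\langle(R|_E)^{n-1}\rangle.$$
\end{theorem}

A $\theta$-psh function $v$ is a \emph{model potential} if it is the regularized supremum of all $\theta$-psh functions $v'\le0$ with $v'\preceq v$.

\begin{theorem}[{\cite[Proposition 4.8]{DDL-metric}}]\label{th-DDL}
If model potentials $v_N$ decrease to $v$ and $\inf_N\int_X\langle\theta_{v_N}^n\rangle>0$, then $\int_X\langle\theta_{v_N}^n\rangle\to\int_X\langle\theta_v^n\rangle$.
\end{theorem}

The point of the next lemma is that its constant does not depend on $W$.

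\begin{lemma}\label{le-jets}
Let $W$ have codimension $p\ge1$. Let $\pi:Y\to X$ be a composition of blowups with smooth centers which principalizes $\cali I_W$. Let $E\subset Y$ be the prime divisor computing the order of vanishing along $W$, and assume that $E$ is smooth. Let $S$ be a closed positive current in a nef class $\alpha$ such that $\pi^*S=R+t[E]$, where $t>0$ and $R\ge0$ is smooth outside an analytic set not containing $E$. Then
$$\int_E\langle(R|_E)^{n-1}\rangle\le C_0\,t^{p-1}\int_W(\alpha+t\omega)^{n-p},$$
where $C_0$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Let $\P(TX)$ be the bundle of tangent lines, and put $\zeta:=c_1(\mathcal O_{\P(TX)}(1))$. Fix $A'>0$ and a K\"ahler form $\xi$ in the class $\zeta+A'\{\omega\}$. We omit pull-backs from the notation.

Put $l:=\dim W=n-p$, and let $f:W'\to W$ be a K\"ahler desingularization. Let $Z$ be the blowup of $X\times W'$ along the graph of $f$, and let $\sigma:Z\to X$ be the natural map. The exceptional divisor is $G=\P(f^*TX)$. It has dimension $n-1+l$, and $-\{G\}|_G=\zeta$.

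Near a general point of $W$, choose coordinates $(z',z'')$ with $W=\{z''=0\}$, and let $y$ be the corresponding coordinates on $W'$. Then $Z$ is locally the blowup of $\{z'=y,\ z''=0\}$. This shows that, near a general point of $G$, the map $\pi^{-1}\circ\sigma$ is holomorphic and pulls $E$ back to $G$. Its restriction $\Phi:G\dashrightarrow E$ is given, over a general $x\in W$, by the linear projection $\P(T_xX)\dashrightarrow\P(T_xX/T_xW)$.

Consequently, $\sigma^*S-t[G]$ is positive and has a well-defined restriction $R'$ to $G$. This restriction belongs to the class $\alpha+t\zeta$, and equals $\Phi^*(R|_E)$ on a dense Zariski open set. The general fiber of $\Phi$ is dense in a linear space $\P^l$, on which $\xi^l$ has integral one. By Fubini's theorem,
$$\int_E\langle(R|_E)^{n-1}\rangle=\int_G\langle R'^{\,n-1}\rangle\wedge\xi^l\le\int_G(\alpha+t\xi)^{n-1}\wedge\xi^l.$$
The inequality follows from monotonicity, because $R'+tA'\omega$ lies in the nef class $\alpha+t\{\xi\}$.

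We expand the right-hand side. The terms containing $\alpha^j$ with $j>l$ vanish. For $j\le l$, the direct image of $\xi^{n-1+l-j}$ under $\P(TX)\to X$ is a fixed smooth $(l-j,l-j)$-form. As $\alpha$ is nef, we get
$$\int_G\alpha^j\wedge\xi^{n-1+l-j}\le C\int_W\alpha^j\wedge\omega^{l-j}$$
with $C$ depending only on $(X,\omega)$. The coefficient of this term is $\binom{n-1}{j}t^{p-1}t^{l-j}$. The lemma follows.
\end{proof}

\begin{proposition}\label{pro-construct}
Let $\alpha$ be big and nef. Let $(W_i)$ be a finite or countable family of distinct proper irreducible analytic sets, of codimensions $p_i$, and let $\mu_i>0$. Assume that
$$B:=nC_0\sum_i\mu_i^{p_i}\int_{W_i}(\alpha+\mu_i\omega)^{n-p_i}<\int_X\alpha^n.$$
Then there is a closed positive current $S\in\alpha$ such that $\nu(S,W_i)\ge\mu_i$ for all $i$ and $\int_X\langle S^n\rangle\ge\int_X\alpha^n-B$.
\end{proposition}

\begin{proof}
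Consider first a finite family $W_1,\dots,W_N$. Let $\pi:Y\to X$ principalize the ideals of the $W_i$, in such a way that the corresponding prime divisors $E_i$ are smooth. Put $\beta_i:=\pi^*\alpha-\sum_{j\le i}\mu_j\{E_j\}$, with $\beta_0=\pi^*\alpha$. We claim that
\begin{align}\label{eq-step}
\vol(\beta_{i-1})-\vol(\beta_i)\le nC_0\,\mu_i^{p_i}\int_{W_i}(\alpha+\mu_i\omega)^{n-p_i}.
\end{align}
We may assume that $\beta_{i-1}$ is big. The continuous function $F(t):=\vol(\beta_{i-1}-t\{E_i\})$ is constant for $0\le t\le t_0:=\nu(\beta_{i-1},E_i)$.

Let $t>t_0$ be such that $F(t)>0$. Then $\beta_{i-1}$ contains K\"ahler currents whose Lelong numbers along $E_i$ are respectively smaller and larger than $t$. A convex combination has Lelong number exactly $t$. Subtracting $t[E_i]$ and regularizing, we see that Theorem \ref{th-WN} applies to $\beta_{i-1}-t\{E_i\}$. If $R$ is one of the currents in that theorem, then $R+\sum_{j<i}\mu_j[E_j]+t[E_i]$ is the pull-back of a closed positive current in $\alpha$. Lemma \ref{le-jets} therefore gives
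$$-F'(t)\le nC_0\,t^{p_i-1}\int_{W_i}(\alpha+t\omega)^{n-p_i}.$$
Integrating, we obtain (\ref{eq-step}).

Thus $\vol(\beta_N)\ge\int_X\alpha^n-B>0$. Take a current with minimal singularities in $\beta_N$, add $\sum_i\mu_i[E_i]$, and push forward to $X$. The resulting current has the required properties.

For a countable family, fix a smooth form $\theta\in\alpha$. Let $v_N$ be the regularized supremum of the $\theta$-psh functions $v\le0$ with $\nu(v,W_i)\ge\mu_i$ for $i\le N$. These conditions are stable under maxima and $L^1$ limits, so $v_N$ satisfies them. It follows that $v_N$ is a model potential with $\sup_X v_N=0$. By the finite case and monotonicity, its mass is at least $\int_X\alpha^n-B$. The $v_N$ decrease to a $\theta$-psh function $v$, and $S:=\theta_v$ is suitable by Theorem \ref{th-DDL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main} $(ii)$]
In this proof, $C$ denotes large constants depending only on $X,\omega,\cali N_0$. Let $\cali H$ be the at most countable family of sets $W$ with $p_W\le m$ and $a(T,W)\ge\nu(T,W)/2>0$.

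Suppose that $p_V\le m$, $\nu(T,V)>0$ and $V\notin\cali H$. Then there is $V'\supsetneq V$ with $\nu(T,V')>\nu(T,V)/2$. Iterating, we see that every $V$ with $p_V\le m$ and $\nu(T,V)>0$ is contained in some $W\in\cali H$ with
\begin{align}\label{eq-cover}
\mu_W:=2^n\nu(T,W)\ge\nu(T,V).
\end{align}

Let $B$ be the number attached to $(W,\mu_W)_{W\in\cali H}$ in Proposition \ref{pro-construct}. Then $B\le CL_m(T)$. For $m=n$, this follows from $\mu_W\le2^{n+1}a(T,W)$. If $\cali N_0$ consists of K\"ahler classes, we use in addition that the integrals over $W$ in $B$ and in $L_m(T)$ are both uniformly comparable to $\vol(W)$.

If $B\ge\int_X\alpha^n$, we can take $T'=T$, because $\|\alpha^m\|\le C\int_X\alpha^n$ on $\cali N_0$. Otherwise, let $S=\theta_v$ be given by Proposition \ref{pro-construct}. Write $T=\theta_u$, and put $u':=\max\{u,v\}$ and $T':=\theta_{u'}$. By (\ref{eq-cover}), for $p_V\le m$ we have
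$$\nu(T',V)=\min\{\nu(T,V),\nu(S,V)\}=\nu(T,V).$$
By monotonicity, $\|\alpha^n-\{\langle T'^n\rangle\}\|\le B$. This settles the case $m=n$.

In the K\"ahler case, we may assume that $\theta\ge C^{-1}\omega$ and $u'\le0$. Lemma \ref{le-key} with $\psi=0$, applied in degrees $m\le n$, gives $\delta_m(0,u')\le C\delta_n(0,u')\le CB$. The proof is complete.
\end{proof}

It remains to check that the exponents in Corollary \ref{cor-main} and Theorem \ref{th-AF} are optimal.

\begin{example}\label{ex}
Let $1\le p\le m\le n$. Let $\sigma:X\to\P^n$ be the blowup of the linear space $\Lambda:=\{x_p=\dots=x_n=0\}\simeq\P^{p-1}$, with $X=\P^n$ if $p=n$. The class $\alpha:=\sigma^*c_1(\mathcal O(1))$ is big and nef. For an integer $N\ge1$, it contains the current
$$T_N:=\frac1{2N}\,\sigma^*\ddc\log\Big(\sum_{j=1}^{p-1}|x_j^N-x_0^N|^2+\|x\|^{2N-2}\sum_{j=p}^n|x_j|^2\Big).$$
Its singularities are of type $(1/N,\cali I)$, where $\cali I$ is the ideal of $N^{p-1}$ fibers $V\simeq\P^{n-p}$ of $\sigma$ over points of $\Lambda$. These fibers are maximal, of codimension $p$, and $a(T_N,V)=\nu(T_N,V)=1/N$.

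Blow them up, and let $E_V$ be the exceptional divisors. They are disjoint, and $\alpha$ is trivial on each of them. Hence
$$\big\|\alpha^m-\{\langle T_N^m\rangle\}\big\|=N^{-m}\sum_V\int_{E_V}(-\{E_V\})^{m-1}\wedge\omega^{n-m}=c\,N^{-(m-p+1)}.$$
The constant $c$ does not depend on $N$, since the identity component of $\mathrm{Aut}(X)$ acts transitively on the fibers over $\Lambda$. It is positive by Theorem \ref{th-main} $(i)$. With $c':=\vol(V)$, we also have
$$L_m(T_N)=\sum_Va(T_N,V)^m\vol(V)=c'N^{-(m-p+1)},\qquad\sum_Va(T_N,V)^p\vol(V)=c'N^{-1}.$$
Letting $N\to\infty$, we see that the exponents in (\ref{eq-lin}) and (\ref{eq-pow}) cannot be lowered. The case $p=1$ shows that $m$ is the optimal exponent in (\ref{eq-Vu}). Finally, the loss in degree $p$ is of order $N^{-1}$, so the exponent in Theorem \ref{th-AF} is optimal too.
\end{example}

\end{document}
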